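\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\loc}{\mathrm{loc}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Strict Separation for Vector-Valued Phase Fields\\ with Arbitrary Singular Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

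\begin{abstract}
We study Cahn-Hilliard systems whose order parameter ranges in a bounded convex set $P\subset\R^m$. The free energy density is a smooth perturbation of a convex function $\Psi$ whose gradient blows up at $\partial P$, and no further structure of $P$ or $\Psi$ is assumed. The mobility and capillarity matrices are arbitrary positive definite matrices, and the interfacial energy is either local or given by a singular kernel. We first show that every such potential has compact convex invariant regions which withstand forces of any prescribed size. Consequently, equilibria are strictly separated from $\partial P$ in every dimension. In dimension at most three, weak solutions are separated after a finite time, and they converge to a single equilibrium if the density is analytic. When $|\nabla\Psi|$ blows up at a uniform rate, we obtain vector-valued Brezis-Strauss estimates. In this setting we also prove instantaneous separation in the plane for the multi-component Flory-Huggins model with a general capillarity matrix. Finally, we prove instantaneous separation for a class of Allen-Cahn systems, for every potential and in every dimension.
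\end{abstract}

\noindent{\bf Key words}: Cahn-Hilliard system, singular potential, strict separation, invariant regions, monotone operators, convergence to equilibrium.

\medskip
\noindent{\bf MSC2020:} 35B40, 35B50, 35K52, 35R11, 47H05, 52A20

\section{Introduction}

In the Cahn-Hilliard theory of binary mixtures \cite{CH}, a scalar concentration is confined to an interval by the entropy of mixing. Many materials require several order parameters, whose admissible values fill a bounded open convex set $P\subset\R^m$. Examples are the Gibbs simplex of a mixture with many components \cite{EL}, the physical $Q$-tensors of a liquid crystal \cite{BM}, and general sets of moments \cite{Taylor}. The free energy is then
\begin{equation}\label{energy}
E(u)=\frac12\,\E(u,\Gamma u)+\int_\Omega\big(\Psi(u)+R(u)\big)\sd x .
\end{equation}
Here $\Omega\subset\R^n$ is a bounded Lipschitz domain, $\Gamma$ is the symmetric positive definite capillarity matrix, $R$ is smooth, and $\Psi$ is convex with $|\nabla\Psi|\to\infty$ at $\partial P$. The model case is the Flory-Huggins entropy
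\begin{equation}\label{FH}
\Psi(u)=\sum_{j=1}^{m+1}\theta_j u_j\ln u_j,\qquad u_{m+1}=1-u_1-\dots-u_m,\quad \theta_j>0 .
\end{equation}
The form $\E$ is either the Dirichlet integral, in which case we set $\alpha=2$, or
\begin{equation}\label{form}
\E(u,v)=\frac12\int_\Omega\int_\Omega (u(x)-u(y))\cdot(v(x)-v(y))\,J(x,y)\sd x\sd y .
\end{equation}
In \eqref{form} the kernel $J$ is symmetric, measurable and comparable to $|x-y|^{-n-\alpha}$, with $0<\alpha<2$. Scalar energies of this kind were analyzed in \cite{ABG}. Denoting by $\LL$ the operator of $\E$ and by $M$ a constant symmetric positive definite mobility matrix, we are led to the problem
\begin{alignat}{2}
\partial_t u&=M\Delta\mu &\qquad&\text{in }\Omega\times(0,\infty),\label{CH1}\\
\mu&=\Gamma\LL u+\nabla\Psi(u)+\nabla R(u)&&\text{in }\Omega\times(0,\infty),\label{CH2}\\
\partial_\nu\mu&=0&&\text{on }\partial\Omega\times(0,\infty),\label{CH3}\\
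u|_{t=0}&=u_0&&\text{in }\Omega,\label{CH4}
\end{alignat}
with the natural boundary condition for $u$.

A solution is \emph{strictly separated} if it keeps a positive distance from $\partial P$. Higher regularity and the usual analysis of the long-time behavior rest on this property. For $m=1$ it has been studied at length. With the logarithmic potential it holds at all positive times if $n\leqslant2$ (see \cite{MZ}, and \cite{GGG,GP} for fractional energies and weaker singularities), and at large times if $n=3$ (see \cite{AW}). Stronger singularities in three dimensions are treated in \cite{MZ,LP}. These arguments truncate the solution, or test with a power of $\Psi'(u)$ as in \cite{BS}, and thus use the order of the real line.

For $m\geqslant2$ we know of results in two situations. In the first, $\Psi$ is a sum of functions of the single concentrations and $\Gamma$ is a multiple of the identity in these variables. Then one can argue componentwise. This is the setting of \cite{EL}, and of \cite{GGPS}, where planar separation and convergence to equilibrium are proved (see also \cite{GrP} for the conserved Allen-Cahn system). In the second, $\Psi$ itself tends to infinity at $\partial P$, so that its sublevel sets serve as barriers (see \cite{BM,Taylor,Wilkinson}). Neither situation covers \eqref{FH} with a general $\Gamma$, although non-scalar capillarity matrices are the standard way to model unequal surface tensions (cf.\ \cite{BL,tEB}). In that case $\Psi$ is bounded, and the equation for one concentration contains the singular terms of all the others, with coefficients of either sign. For bounded potentials on general convex sets there is not even a natural candidate for a barrier. To our knowledge, it has remained open whether the blow-up of $|\nabla\Psi|$ alone forces separation, even for equilibria.

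We answer this question affirmatively. The main step is a geometric statement (Theorem~\ref{thm:K}): for every $k>0$ there is a compact convex set $K\subset P$ such that $\nabla\Psi\cdot\nu\geqslant k$ for all outer unit normals $\nu$ of $K$. Convex invariant regions are a classical tool for systems \cite{Weinberger,CCS}. What is new is that they exist for \emph{every} singular potential. The set $K$ is an intersection of rounded copies of $P$ at finitely many scales, and the number of scales depends only on the shape of $P$. From this we deduce, for arbitrary $P$, $\Gamma$ and $M$, the separation results described above for scalar equations. Instantaneous separation for logarithmic potentials in three dimensions is not addressed here. It is open already for $m=1$.

Section~\ref{S:tools} contains the notation, the main results and some auxiliary facts. In Section~\ref{S:K} we construct the invariant regions and apply them to the stationary problem. The subgradient of the energy is identified in Section~\ref{S:sub}, and the theorem on \eqref{CH1}--\eqref{CH4} is proved in Section~\ref{S:proof}. Convergence to equilibrium is the subject of Section~\ref{S:long}, while Section~\ref{S:AC} deals with Allen-Cahn systems.

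\section{Basic tools and main results}\label{S:tools}

We write
\[
d(z)=\dist(z,\R^m\setminus P),\qquad P_t=\{z: d(z)\geqslant t\}\quad(t>0).
\]
The function $d$ is $1$-Lipschitz on $\R^m$ and concave on $P$, so each $P_t$ is compact and convex. The nearest point projection onto a closed convex set $K$ is denoted by $\pi_K$.

\subsection{Function spaces}

Functions are $\R^m$-valued unless the context shows otherwise. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\overline v$ for the mean value of $v$. The subscript $(0)$ indicates zero mean. The space $V=H^{\alpha/2}(\Omega)$ carries the norm $\|v\|_V^2=\E(v,v)+\|v\|_2^2$. It is compactly embedded in $L^2$, and it is continuously embedded in $L^s$ if $2\leqslant s<\infty$ and $1-2/s\leqslant\alpha/n$.

Let $H$ be the dual of $H^1_{(0)}(\Omega)$, and let $\Delta_N\colon H^1(\Omega)\to H$ be the weak Neumann Laplacian. Each $\xi\in H$ can be written as $\xi=-M\Delta_N\mu$, with $\mu\in H^1$ unique up to a constant. We use on $H$ the inner product determined by
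\[
\|\xi\|_H^2=\int_\Omega M\nabla\mu:\nabla\mu\sd x .
\]
Then $(\xi,v)_H=\int_\Omega\mu\cdot v\sd x$ for $v\in L^2_{(0)}\subset H$.

\subsection{Weak formulation and main results}

The following hypothesis is in force throughout.

\begin{assumption}\label{A1}
The set $P\subset\R^m$ is nonempty, bounded, open and convex. The function $\Psi\in C^1(P)$ is convex, $|\nabla\Psi(z)|\to\infty$ as $d(z)\to0$, and $R\in C^2(\R^m)$.
\end{assumption}

We extend $\Psi$ by lower semicontinuity to $\overline P$ and by $+\infty$ outside $\overline P$. This function is bounded below, and its subdifferential is empty outside $P$ (see \cite[Theorem 26.1]{Rock}). Some quantitative statements need a uniform rate of blow-up.

\begin{assumption}\label{A2}
There are $D\geqslant1$ and a continuous nonincreasing $g\colon(0,\infty)\to[1,\infty)$, with $g(0+)=\infty$ and $g(t/2)\leqslant Dg(t)$, such that
\[
D^{-1}g(d(z))-D\leqslant|\nabla\Psi(z)|\leqslant D\,g(d(z))\qquad\forall\,z\in P .
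\]
\end{assumption}

\begin{remark}\label{rem:ex}
Let $P=\{\ell_1>0,\dots,\ell_N>0\}$ be any bounded polytope, with $\ell_j$ affine, and let $\Psi=\sum_j\theta_j\ell_j\ln\ell_j$ with $\theta_j>0$. This includes \eqref{FH}. Assumption~\ref{A2} holds with $g(t)=\ln(e+1/t)$. The upper bound is clear. For the lower bound, fix $z_0\in P$ and note that
\[
\nabla\Psi(z)\cdot(z-z_0)=\sum_j\theta_j\big(1+\ln\ell_j(z)\big)\big(\ell_j(z)-\ell_j(z_0)\big)\geqslant c\,|\ln d(z)|-C .
\]
The same computation with eigenvalues covers the entropy $\operatorname{tr}(\varrho\ln\varrho)$ on density matrices. Assumption~\ref{A1} also holds for the maximum entropy potentials of \cite{BM,Taylor}.
\end{remark}

Our first result concerns the stationary problem. For $f\in L^1$, we say that $u$ solves
\begin{equation}\label{ell}
\Gamma\LL u+\nabla\Psi(u)=f
\end{equation}
if $u\in V$, $u\in P$ a.e., $\nabla\Psi(u)\in L^1$, and
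\[
\E(u,\Gamma\varphi)+\int_\Omega\nabla\Psi(u)\cdot\varphi\sd x=\int_\Omega f\cdot\varphi\sd x\qquad\forall\,\varphi\in V\cap L^\infty .
\]

\begin{theorem}\label{thm:ell}
Let $n\geqslant1$ and let $u$ solve \eqref{ell}.
\begin{itemize}
\item[(i)] For every $N>0$ there is $\delta=\delta(P,\Psi,\Gamma,N)>0$ such that $\|f\|_\infty\leqslant N$ implies $d(u)\geqslant\delta$ a.e.\ in $\Omega$.
\item[(ii)] Under Assumption~\ref{A2}, for every $1<p\leqslant\infty$ there is a constant $C_p$, independent of $u$ and $f$, such that
\[
\|\nabla\Psi(u)\|_p+\|\LL u\|_p\leqslant C_p\,(1+\|f\|_p).
\]
\end{itemize}
\end{theorem}

An equilibrium of \eqref{CH1}--\eqref{CH3} has constant $\mu$, so it is strictly separated by (i). Constant solutions show that the blow-up of $|\nabla\Psi|$ is also necessary for (i). Thus (i) characterizes the potentials of Assumption~\ref{A1} among all convex $C^1$ functions on $P$.

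\begin{definition}
Let $u_0\in V$ satisfy $E(u_0)<\infty$ and $\overline{u_0}\in P$. A pair $(u,\mu)$ is a weak solution to \eqref{CH1}--\eqref{CH4} if
\begin{gather*}
u-\overline{u_0}\in L^\infty(0,\infty;V_{(0)}),\qquad \partial_tu\in L^2(0,\infty;H),\qquad u(0)=u_0,\\
\mu\in L^2_{\loc}([0,\infty);H^1),\qquad \nabla\Psi(u)\in L^2_{\loc}([0,\infty);L^2),
\end{gather*}
and, for a.e.\ $t>0$, we have $\partial_tu=M\Delta_N\mu$ and $u(t)$ solves \eqref{ell} with $f=\mu(t)-\nabla R(u(t))$.
\end{definition}

\begin{theorem}\label{thm:CH}
Let $n\leqslant3$, with $\alpha>1/2$ if $n=3$. For every $u_0$ as above there is a unique weak solution, and it has the following properties.
\begin{itemize}
\item[(i)] There are $T^*>0$ and $\delta>0$ such that $d(u(t))\geqslant\delta$ a.e.\ in $\Omega$ for all $t\geqslant T^*$. The constant $\delta$ depends on $u_0$ only through $\overline{u_0}$.
\item[(ii)] Suppose that one of the following conditions holds:
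\begin{itemize}
\item[(a)] $n=1$;
\item[(b)] $n=2$, and Assumption~\ref{A2} holds with $g(t)/|\ln t|^{1/2}\to\infty$ as $t\to0$;
\item[(c)] $n=3$, and Assumption~\ref{A2} holds with $g(t)\geqslant t^{-\kappa}$ for some $\kappa>1/(2\alpha-1)$.
\end{itemize}
Then for every $\tau>0$ there is $\delta_\tau>0$ such that $d(u(t))\geqslant\delta_\tau$ a.e.\ in $\Omega$ for all $t\geqslant\tau$.
\item[(iii)] Under Assumption~\ref{A2}, both $\nabla\Psi(u)$ and $\LL u$ belong to $L^\infty(\tau,\infty;L^6)$ for every $\tau>0$.
\end{itemize}
\end{theorem}

By Remark~\ref{rem:ex}, case (b) applies to \eqref{FH} for all $m$, $\Gamma$ and $M$.

In the proofs we may take $\Gamma=I$. Indeed, replace $u$ by $\Gamma^{1/2}u$, $\mu$ by $\Gamma^{-1/2}\mu$ and $M$ by $\Gamma^{1/2}M\Gamma^{1/2}$, and transform $P$, $\Psi$ and $R$ accordingly. This preserves Assumption~\ref{A1}. It also preserves Assumption~\ref{A2}, with the same $g$, because $g$ is doubling. For the evolution problem we further translate $P$ so that $\overline{u_0}=0\in P$.

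\subsection{Evolution equations with monotone operators}

Let $F\colon H\to\R\cup\{+\infty\}$ be proper and lower semicontinuous, and let $F+\frac\lambda2\|\cdot\|_H^2$ be convex for some $\lambda\geqslant0$. We write $\xi\in\partial F(u)$ if $u\in\dom F$ and
\begin{equation}\label{subdiff}
F(v)\geqslant F(u)+(\xi,v-u)_H-\frac\lambda2\|v-u\|_H^2\qquad\forall\,v\in H .
\end{equation}
The next result is standard (see \cite[Chapter III]{Brezis} and \cite[Sections 1.4 and 2.4]{AGS}).

\begin{theorem}\label{thm:Brezis}
For each $u_0\in\dom F$ there is a unique $u\in H^1_{\loc}([0,\infty);H)$ with $u(0)=u_0$ and $-u'\in\partial F(u)$ a.e. It satisfies
\[
F(u(t))+\int_0^t\|u'\|_H^2\sd s=F(u_0)\qquad\forall\,t\geqslant0 .
\]
For every $t>0$ the right derivative $u'_+(t)$ exists and $-u'_+(t)\in\partial F(u(t))$. Moreover, $t\mapsto e^{-\lambda t}\|u'_+(t)\|_H$ is nonincreasing.
\end{theorem}

\subsection{Results on the form $\E$}

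The first lemma expresses the compatibility of $\E$ with monotone maps. For scalar functions and singular kernels, this property is used in \cite{ABG} to control the derivative of the potential.

\begin{lemma}\label{L:Markov}
Let $T\colon\R^m\to\R^m$ and $S\colon\R^m\to\R$ be Lipschitz maps such that
\[
(T(z)-T(z'))\cdot(z-z')\geqslant|S(z)-S(z')|^2\qquad\forall\,z,z'\in\R^m .
\]
Then $\E(u,T(u))\geqslant\E(S(u),S(u))$ for all $u\in V$.
\end{lemma}

\begin{proof}
For \eqref{form}, take $z=u(x)$, $z'=u(y)$ and integrate. For the Dirichlet integral, take $z=u(x+he_j)$, $z'=u(x)$, divide by $h^2$, and use the convergence of difference quotients in $L^2_{\loc}$.
\end{proof}

We shall apply the lemma to the following maps. Let $K$ be nonempty, compact and convex, set $\rho=\dist(\cdot,K)$, and define for $h\geqslant0$
\begin{equation}\label{Th}
T_h(z)=(\rho(z)-h)_+\,\frac{z-\pi_Kz}{\rho(z)},\qquad T_h=0\ \text{ on }K .
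\end{equation}
This is the identity minus the projection onto $\{\rho\leqslant h\}$. Hence
\[
(T_hz-T_hz')\cdot(z-z')\geqslant|T_hz-T_hz'|^2,
\]
and Lemma~\ref{L:Markov} holds with $T=T_h$ and $S=|T_h|=(\rho-h)_+$. It also holds with $T=T_0-T_h$ and $S=0$, because $T_0-T_h$ is the gradient of the convex function $\frac12\rho^2-\frac12(\rho-h)_+^2$.

\begin{lemma}\label{L:Stamp}
Let $\max\{1,n/\alpha\}<q<\infty$. Let $w\in V$ and $\phi\in L^q$ be scalar and nonnegative, and set $w_h=(w-h)_+$. If
\[
\|w_h\|_V^2\leqslant\int_\Omega\phi\,w_h\sd x\qquad\forall\,h\geqslant0,
\]
then $\|w\|_\infty\leqslant C\|\phi\|_q$, where $C$ is independent of $w$ and $\phi$.
\end{lemma}

\begin{proof}
Choose $s\in(2,\infty)$ with $1/q<1-2/s\leqslant\alpha/n$, and put $a(h)=|\{w>h\}|$. The Sobolev and H\"older inequalities give, for $h'>h$,
\[
(h'-h)\,a(h')^{1/s}\leqslant\|w_h\|_s\leqslant C\|\phi\|_q\,a(h)^{1-1/q-1/s}.
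\]
Since $1-1/q-1/s>1/s$, Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS} yields $a(h)=0$ for some $h\leqslant C\|\phi\|_q$.
\end{proof}

\section{Invariant regions}\label{S:K}

We now come to the geometric core of the paper.

\begin{theorem}\label{thm:K}
For every $k\geqslant1$ there is a nonempty compact convex set $K_k\subset P$ such that
\begin{equation}\label{inv}
\nabla\Psi(z)\cdot(z-\pi_{K_k}z)\geqslant k\,|z-\pi_{K_k}z|\qquad\forall\,z\in P .
\end{equation}
Under Assumption~\ref{A2}, the sets can be chosen so that
\begin{equation}\label{size}
g(d(z))\leqslant C_0\,k\qquad\forall\,z\in K_k,
\end{equation}
with $C_0$ independent of $k$.
\end{theorem}

\begin{proof}
Fix $z_0$, $r>0$ and $A\geqslant1$ with $B_r(z_0)\subset P\subset B_{Ar}(z_0)$. For $0<t\leqslant r$ put
\[
g_+(t)=\max_{P_t}|\nabla\Psi|,\qquad g_-(t)=\inf\{|\nabla\Psi(z)|: z\in P,\ d(z)\leqslant t\}.
\]
Then $g_+$ is finite, and $g_-(t)\to\infty$ as $t\to0$.

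\smallskip
\emph{Step 1: the construction.} Let $L=\lceil16A^2\rceil$ and choose numbers
\begin{equation}\label{tau}
A=\tau_0>\tau_1>\dots>\tau_L=\frac12,\qquad \tau_{i-1}^2-\tau_i^2\leqslant\frac1{16}.
\end{equation}
Starting from $t_0=r$, choose inductively $t_i\in(0,t_{i-1}]$, $i=1,\dots,L$, so small that
\begin{equation}\label{scales}
g_-(t_i)\geqslant4Ak+6A\,g_+(t_{i-1}/2).
\end{equation}
Set $\rho_i=\dist(\cdot,P_{t_i})$ and
\[
K=K_k=\{z\in\R^m:\ \rho_i(z)\leqslant\tau_it_i\ \text{ for } i=1,\dots,L\}.
\]
This set is compact and convex, and $\rho_i(z_0)=0$ for all $i$. The last constraint gives
\begin{equation}\label{inside}
K\subset P_{t_L/2}\subset P .
\end{equation}
In particular $\rho_0(z)\leqslant|z-z_0|\leqslant Ar$ on $K$, so the inequality $\rho_i\leqslant\tau_it_i$ holds on $K$ for $i=0$ as well.

\smallskip
\emph{Step 2: an active constraint determines the direction at the previous scale.} Let $y\in K$, and suppose that $\rho_i(y)=\tau_it_i$ for some $i\geqslant1$. Let $p$ and $p'$ be the projections of $y$ onto $P_{t_i}$ and $P_{t_{i-1}}$. Define
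\[
\nu=\nabla\rho_i(y)=\frac{y-p}{\tau_it_i},\qquad w=\frac{y-p'}{t_{i-1}} .
\]
Then $|\nu|=1$, and $|w|\leqslant\tau_{i-1}$ by the constraint of index $i-1$. With $s=t_i/t_{i-1}\in(0,1]$ we have $y-t_iw=(1-s)y+sp'$. The concavity of $d$ gives $d(y-t_iw)\geqslant s\,t_{i-1}=t_i$, that is, $y-t_iw\in P_{t_i}$. Since $p$ is the projection of $y$ onto this set,
\[
0\geqslant\nu\cdot(y-t_iw-p)=t_i(\tau_i-w\cdot\nu).
\]
Using \eqref{tau}, we find
\begin{equation}\label{close}
|w-\tau_i\nu|^2=|w|^2-2\tau_i\,w\cdot\nu+\tau_i^2\leqslant\tau_{i-1}^2-\tau_i^2\leqslant\frac1{16}.
\end{equation}

\smallskip
\emph{Step 3: the normal component of $\nabla\Psi$.} We keep $y$ and $i$ as in Step 2. Since $y\notin P_{t_i}$, we have $|\nabla\Psi(y)|\geqslant g_-(t_i)>0$. Put
\[
v=\tau_i\nu-\frac14\,\frac{\nabla\Psi(y)}{|\nabla\Psi(y)|},\qquad y'=y-t_{i-1}v .
\]
By \eqref{close}, $|y'-p'|=t_{i-1}|w-v|\leqslant t_{i-1}/2$. Therefore $y'\in P_{t_{i-1}/2}$. The monotonicity of $\nabla\Psi$ gives $\nabla\Psi(y)\cdot v\geqslant\nabla\Psi(y')\cdot v$. As $|v|\leqslant\tau_i+\frac14\leqslant\frac32\tau_i$, this yields
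\[
\tau_i\,\nabla\Psi(y)\cdot\nu-\frac14|\nabla\Psi(y)|\geqslant-\frac32\,\tau_i\,g_+(t_{i-1}/2).
\]
We divide by $\tau_i\leqslant A$ and use \eqref{scales} to obtain
\begin{equation}\label{normal}
\nabla\Psi(y)\cdot\nabla\rho_i(y)\geqslant\frac{g_-(t_i)}{4A}-\frac32\,g_+(t_{i-1}/2)\geqslant k .
\end{equation}

\smallskip
\emph{Step 4: proof of \eqref{inv}.} Let $z\in P\setminus K$ and $y=\pi_Kz$. The constraints defining $K$ are convex and strictly satisfied at $z_0$, and each of them is differentiable wherever it is active. By the Kuhn-Tucker theorem,
\[
z-y=\sum_i\lambda_i\nabla\rho_i(y),\qquad\lambda_i\geqslant0,
\]
where the sum runs over the active indices. Monotonicity and \eqref{normal} now give
\[
\nabla\Psi(z)\cdot(z-y)\geqslant\nabla\Psi(y)\cdot(z-y)\geqslant k\sum_i\lambda_i\geqslant k\,|z-y| .
\]

\smallskip
\emph{Step 5: proof of \eqref{size}.} Under Assumption~\ref{A2} we have $g_-(t)\geqslant D^{-1}g(t)-D$ and $g_+(t/2)\leqslant D^2g(t)$. Hence \eqref{scales} holds if we choose $t_i<t_{i-1}$ with
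\[
g(t_i)=D\big(D+4Ak+6AD^2g(t_{i-1})\big),
\]
which is possible by continuity. Since $L$ does not depend on $k$, induction gives $g(t_L)\leqslant Ck$. By \eqref{inside}, $g(d(z))\leqslant Dg(t_L)$ on $K$, and \eqref{size} follows.
\end{proof}

The next proposition measures how far a solution can leave these sets.

\begin{proposition}\label{P:excess}
Let $u$ solve \eqref{ell} with $\Gamma=I$, let $k\geqslant1$, and set $w=\dist(u,K_k)$ and $w_h=(w-h)_+$. Then
\begin{equation}\label{weak11}
k\,|\{w>0\}|\leqslant\int_{\{w>0\}}|f|\sd x .
\end{equation}
If $k\geqslant2\diam P$ and $f\in L^q$ with $\max\{1,n/\alpha\}<q<\infty$, then
\begin{equation}\label{sup}
\|w\|_\infty\leqslant C\,\big\|(|f|-k/2)_+\big\|_q ,
\end{equation}
where $C$ is independent of $k$, $u$ and $f$.
\end{proposition}

\begin{proof}
Let $T_h$ be given by \eqref{Th} with $K=K_k$. We test \eqref{ell} with $h^{-1}(T_0-T_h)(u)$. This vector has the direction of $u-\pi_{K_k}u$ and length $\min\{w/h,1\}$. By Lemma~\ref{L:Markov} and \eqref{inv},
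\[
k\int_\Omega\min\{w/h,1\}\sd x\leqslant\int_\Omega|f|\min\{w/h,1\}\sd x .
\]
Letting $h\to0$ gives \eqref{weak11}. Testing instead with $T_h(u)$, we get
\[
\E(w_h,w_h)+k\int_\Omega w_h\sd x\leqslant\int_\Omega|f|\,w_h\sd x .
\]
If $k\geqslant2\diam P$, then $w_h^2\leqslant\frac k2w_h$. Therefore $\|w_h\|_V^2\leqslant\int_\Omega(|f|-k/2)_+w_h\sd x$, and Lemma~\ref{L:Stamp} gives \eqref{sup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
If $\|f\|_\infty\leqslant N$, then \eqref{weak11} with $k=N+1$ shows that $u\in K_{N+1}$ a.e. This proves (i). Under Assumption~\ref{A2} we have $|\nabla\Psi|\leqslant C_1k$ on $K_k$, with $C_1=DC_0$, and we obtain the bound on $\nabla\Psi(u)$ in (ii) for $p=\infty$.

Now let $1<p<\infty$. Splitting the integral in \eqref{weak11} according to whether $|f|>k/2$, we find
\[
\big|\{|\nabla\Psi(u)|>C_1k\}\big|\leqslant\frac2k\int_{\{|f|>k/2\}}|f|\sd x\qquad\forall\,k\geqslant1 .
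\]
We multiply by $pk^{p-1}$ and integrate in $k$. This gives
\[
C_1^{-p}\int_\Omega|\nabla\Psi(u)|^p\sd x\leqslant|\Omega|+\frac{2^pp}{p-1}\int_\Omega|f|^p\sd x .
\]
For all $p$, the bound on $\LL u$ follows from the equation.
\end{proof}

\section{Subgradients}\label{S:sub}

Recall that $\Gamma=I$ and $0\in P$. We regard $E$ as a functional on $H$, equal to $+\infty$ outside $V_{(0)}$. Our treatment of it follows the scalar theory of \cite{AW,ABG}.

\begin{lemma}\label{L:convex}
The functional $E$ is proper, bounded below and lower semicontinuous on $H$. Moreover, $E+\frac\lambda2\|\cdot\|_H^2$ is convex for some $\lambda\geqslant0$.
\end{lemma}

\begin{proof}
Clearly $E(0)<\infty$, and $\Psi+R$ is bounded below on $\overline P$. The sublevel sets of $E$ are bounded in $V\cap L^\infty$. Lower semicontinuity thus follows from the compactness of $V\subset L^2$ and Fatou's lemma. Let $b\geqslant0$ satisfy $D^2R\geqslant-bI$ on $\overline P$. By Ehrling's lemma there is $\lambda\geqslant0$ such that
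\begin{equation}\label{Ehrling}
b\,\|v\|_2^2\leqslant\E(v,v)+\lambda\|v\|_H^2\qquad\forall\,v\in V_{(0)} .
\end{equation}
This gives the asserted convexity.
\end{proof}

\begin{theorem}\label{thm:sub}
Let $u\in V_{(0)}$ and $\xi\in H$. Then $\xi\in\partial E(u)$ if and only if there is $\mu\in H^1$ such that $\xi=-M\Delta_N\mu$, the function $u$ solves \eqref{ell} with $f=\mu-\nabla R(u)$, and $\nabla\Psi(u)\in L^2$. In this case
\begin{equation}\label{mubound}
|\overline\mu|\leqslant C_2\,(1+\|\nabla\mu\|_2),\qquad\|\nabla\Psi(u)\|_2\leqslant\|\mu-\nabla R(u)\|_2 ,
\end{equation}
where $C_2$ is independent of $u$ and $\xi$.
\end{theorem}

\begin{proof}
Suppose that such a $\mu$ exists. The convexity of $\Psi$ gives $u\in\dom E$ and, for $v\in\dom E$,
\[
E(v)-E(u)\geqslant\int_\Omega\mu\cdot(v-u)\sd x+\frac12\E(v-u,v-u)-\frac b2\|v-u\|_2^2 .
\]
By \eqref{Ehrling}, $\xi\in\partial E(u)$.

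Conversely, let $\xi=-M\Delta_N\mu_0\in\partial E(u)$ with $\overline{\mu_0}=0$. We apply \eqref{subdiff} at the points $u+s(v-u)$, use the convexity of $\E$ and $\Psi$, divide by $s$ and let $s\to0$. It follows that $u$ minimizes the strictly convex functional
\begin{equation}\label{aux}
v\mapsto\frac12\|v\|_V^2+\int_\Omega\big(\Psi(v)-f_0\cdot v\big)\sd x,\qquad f_0=\mu_0-\nabla R(u)+u,
\end{equation}
on $V_{(0)}$. Replace $\Psi$ in \eqref{aux} by its Moreau envelope $\Psi_\eps$. The corresponding minimizer $u_\eps\in V_{(0)}$ satisfies
\begin{equation}\label{approx}
\LL u_\eps+u_\eps+\nabla\Psi_\eps(u_\eps)=f_0+c_\eps
\end{equation}
for some $c_\eps\in\R^m$.

Fix $\eta>0$ with $\overline B_\eta\subset P$. For $|y|\leqslant\eta$, convexity gives
\[
\nabla\Psi_\eps(z)\cdot(z-y)\geqslant\Psi_\eps(z)-\Psi_\eps(y)\geqslant\inf\Psi-\max_{\overline B_\eta}\Psi .
\]
Optimizing in $y$, we get
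\begin{equation}\label{L1}
\nabla\Psi_\eps(z)\cdot z\geqslant\eta\,|\nabla\Psi_\eps(z)|-C\qquad\forall\,z\in\R^m .
\end{equation}
The same inequality holds for $\Psi$ on $P$. Testing \eqref{approx} with $u_\eps$ therefore bounds $u_\eps$ in $V$ and $\nabla\Psi_\eps(u_\eps)$ in $L^1$. Testing with constants bounds $c_\eps$. Finally, testing with $\nabla\Psi_\eps(u_\eps)$ and using Lemma~\ref{L:Markov} yields
\begin{equation}\label{L2}
\|\nabla\Psi_\eps(u_\eps)\|_2\leqslant\|f_0+c_\eps-u_\eps\|_2 .
\end{equation}

Along a subsequence, $c_\eps\to c$, $u_\eps\to u^*$ weakly in $V$ and strongly in $L^2$, and $\nabla\Psi_\eps(u_\eps)\rightharpoonup\chi$ in $L^2$. By maximal monotonicity, $\chi\in\partial\Psi(u^*)$ a.e. Hence $u^*\in P$ and $\chi=\nabla\Psi(u^*)$ a.e. The limit of \eqref{approx} shows that $u^*$ minimizes \eqref{aux}, so $u^*=u$. Thus $\mu=\mu_0+c$ has the required properties, and \eqref{L2} gives the second bound in \eqref{mubound}.

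For the first bound, test \eqref{ell} with $u$, which is bounded and has zero mean. By \eqref{L1} and Poincar\'e's inequality, $\|\nabla\Psi(u)\|_1\leqslant C(1+\|\nabla\mu\|_2)$. Since $\overline\mu$ is the mean of $\nabla\Psi(u)+\nabla R(u)$, the bound follows. This identity also shows that $\mu$ is determined by $u$ and $\xi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:CH}}\label{S:proof}

By Lemma~\ref{L:convex}, Theorem~\ref{thm:Brezis} applies with $F=E$. Let $u$ be the resulting solution. For every $t>0$, let $\mu(t)$ be the function which Theorem~\ref{thm:sub} associates with $\xi=-u'_+(t)$. The energy identity and \eqref{mubound} show that $(u,\mu)$ is a weak solution. Conversely, by Theorem~\ref{thm:sub} every weak solution satisfies $-u'\in\partial E(u)$ a.e. This proves uniqueness.

Since $e^{-\lambda t}\|u'_+(t)\|_H$ is nonincreasing, for $t\geqslant\tau>0$ we have
\[
\|\nabla\mu(t)\|_2^2\leqslant C\|u'_+(t)\|_H^2\leqslant\frac{Ce^{2\lambda\tau}}{\tau}\int_{t-\tau}^t\|u'\|_H^2\sd s .
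\]
As $u'\in L^2(0,\infty;H)$, we deduce from this and \eqref{mubound} that
\begin{equation}\label{muH1}
\sup_{t\geqslant\tau}\|\mu(t)\|_{H^1}<\infty,\qquad\lim_{t\to\infty}\|\nabla\mu(t)\|_2=0 .
\end{equation}
Statement (iii) now follows from Theorem~\ref{thm:ell}(ii) and the embedding $H^1\subset L^6$.

We turn to separation. Fix a finite $q>\max\{1,n/\alpha\}$, with $q\leqslant6$ if $n=3$. This is where $\alpha>1/2$ is used. Put
\[
\delta_k=\min_{K_k}d>0,\qquad k_0=\max\Big\{1,\ 2\diam P,\ 4\max_{\overline P}|\nabla R|\Big\}.
\]
For $k\geqslant k_0$ and $f=\mu-\nabla R(u)$ we have $(|f|-k/2)_+\leqslant(|\mu|-k/4)_+$. Since $d$ is $1$-Lipschitz, \eqref{sup} gives, for all $t>0$ and $k\geqslant k_0$,
\begin{equation}\label{key}
d(u(t))\geqslant\delta_k-C\,\big\|(|\mu(t)|-k/4)_+\big\|_q\qquad\text{a.e.\ in }\Omega .
\end{equation}

To prove (i), take $k=\max\{k_0,8C_2\}$. For large $t$ we have $\|\nabla\mu(t)\|_2\leqslant1$, and hence $|\overline{\mu(t)}|\leqslant k/4$ by \eqref{mubound}. The last term in \eqref{key} is then at most
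\[
C\|\mu(t)-\overline{\mu(t)}\|_q\leqslant C\|\nabla\mu(t)\|_2 ,
\]
which tends to zero. Thus (i) holds with $\delta=\delta_k/2$.

To prove (ii), fix $\tau>0$. It suffices to find $k\geqslant k_0$ for which the last term in \eqref{key} is at most $\delta_k/2$ for all $t\geqslant\tau$. In case (a), $\mu$ is uniformly bounded by \eqref{muH1}, so this term vanishes for large $k$.

In case (b), \eqref{muH1} and Trudinger's inequality provide $\gamma>0$ such that $\int_\Omega e^{\gamma|\mu(t)|^2}\sd x\leqslant C$ for $t\geqslant\tau$. Consequently
\[
\big\|(|\mu(t)|-k/4)_+\big\|_q^q\leqslant Ce^{-\gamma k^2/32}.
\]
On the other hand, $g(\delta_k)\leqslant C_0k$ by \eqref{size}. The hypothesis on $g$ then gives $|\ln\delta_k|=o(k^2)$ as $k\to\infty$. Hence every sufficiently large $k$ works.

In case (c), choose $q>3/\alpha$ so close to $3/\alpha$ that $6/q-1>1/\kappa$. Then
\[
\big\|(|\mu(t)|-k/4)_+\big\|_q\leqslant(k/4)^{1-6/q}\,\|\mu(t)\|_6^{6/q},
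\]
whereas $\delta_k\geqslant(C_0k)^{-1/\kappa}$ by \eqref{size}. Again every sufficiently large $k$ works, and the proof is complete. \qed

\section{Long-time behavior}\label{S:long}

Once eventual separation is known, convergence to equilibrium follows along the lines of \cite{AW}. We use the following form of the \L ojasiewicz-Simon inequality \cite[Theorem 2]{FM}.

\begin{theorem}\label{thm:LS}
Let $X\subset Y\subset X^*$ be continuous embeddings of Banach spaces, with $\langle v,v\rangle>0$ for $v\in X\setminus\{0\}$. Let $U\subset X$ be open, and let $F\in C^2(U)$ have a real analytic gradient $G=F'\colon U\to Y$. Suppose that $G(v_*)=0$ and that $G'(v_*)\colon X\to Y$ is Fredholm of index zero. Then there are $\vartheta\in[1/2,1)$ and $C>0$ such that
\[
|F(v)-F(v_*)|^\vartheta\leqslant C\,\|G(v)\|_Y
\]
for all $v$ in a neighborhood of $v_*$ in $X$.
\end{theorem}

\begin{theorem}\label{thm:conv}
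In the setting of Theorem~\ref{thm:CH}, suppose that $W=\Psi+R$ is real analytic in $P$. Then, as $t\to\infty$, $u(t)$ converges in $V\cap L^\infty$ to a strictly separated equilibrium.
\end{theorem}

\begin{proof}
Fix a finite $q\geqslant2$ with $q>n/\alpha$, and with $q\leqslant6$ if $n=3$. Let
\[
Y=L^q_{(0)},\qquad X=\{v\in V_{(0)}:\ \LL v+v\in Y\},\qquad\|v\|_X=\|\LL v+v\|_q .
\]
By the Lax-Milgram theorem, $\LL+I\colon X\to Y$ is an isomorphism. Test the equation $\LL v+v=y$ with $T_h(v)$, where $K=\{0\}$ in \eqref{Th}. Lemma~\ref{L:Stamp} then shows that $X$ is continuously embedded in $V\cap L^\infty$. Hence $X\subset Y$ is compact. The $L^2$ pairing embeds $Y$ in $X^*$, because $\int_\Omega y\cdot(\LL+I)^{-1}y\sd x>0$ for $y\neq0$.

On the open set $U=\{v\in X:\operatorname{ess\,inf}d(v)>0\}$, the functional $E$ is smooth and has gradient
\[
G(v)=\LL v+\nabla W(v)-\overline{\nabla W(v)} .
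\]
The map $G\colon U\to Y$ is real analytic, since $X\subset L^\infty$. Its derivative is a compact perturbation of $\LL+I$. Thus Theorem~\ref{thm:LS} applies at every zero of $G$.

For $t\geqslant T^*$ the function $u(t)$ takes values in $P_\delta$, where $\nabla W$ is Lipschitz. Therefore $u(t)\in U$, and
\begin{equation}\label{grad}
G(u(t))=\mu(t)-\overline{\mu(t)},\qquad\|G(u(t))\|_q\leqslant C\|u'_+(t)\|_H\to0 .
\end{equation}
The orbit is bounded in $V\cap L^\infty$. It is thus precompact in $L^q$, and the topologies of $L^q$ and $H$ agree on its closure. Choose $t_j\to\infty$ with $u(t_j)\to u_\infty$ in $L^q$. Passing to the limit in \eqref{grad}, we find that $u_\infty\in U$ and $G(u_\infty)=0$. Moreover,
\begin{equation}\label{Xbound}
\|u(t)-u_\infty\|_X\leqslant C\big(\|u'_+(t)\|_H+\|u(t)-u_\infty\|_q\big)\qquad\forall\,t\geqslant T^* .
\end{equation}
In particular, $e(t)=E(u(t))-E(u_\infty)$ decreases to zero. We may assume that $e>0$, since otherwise $u$ is eventually constant.

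By \eqref{grad}, \eqref{Xbound} and Theorem~\ref{thm:LS}, there is $\sigma>0$ such that $e(t)^\vartheta\leqslant C\|u'_+(t)\|_H$ whenever $t$ is large and $\|u(t)-u_\infty\|_H<\sigma$. Since $e'=-\|u'\|_H^2$, at almost all such times we have $\|u'\|_H\leqslant-C(e^{1-\vartheta})'$. Take $j$ so large that
\[
\|u(t_j)-u_\infty\|_H+Ce(t_j)^{1-\vartheta}<\sigma/2 .
\]
Integrating from $t_j$, we see that $u$ never leaves the ball of radius $\sigma$ around $u_\infty$, and that $u'\in L^1(t_j,\infty;H)$. Hence $u(t)\to u_\infty$ in $H$. By \eqref{Xbound}, the convergence also holds in $X$.
\end{proof}

\section{Allen-Cahn systems}\label{S:AC}

The sets $K_k$ also act as barriers for the second-order system
\begin{equation}\label{AC}
\Gamma(\partial_tu+\LL u)+\nabla\Psi(u)=f\qquad\text{in }\Omega\times(0,T).
\end{equation}
Here the kinetic matrix equals the capillarity matrix. The choice $f=-\nabla R(u)$ gives a gradient flow of $E$ in $L^2$. No restriction on the dimension or on the rate of blow-up is needed.

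\begin{theorem}
Let $n\geqslant1$, $u\in H^1(0,T;L^2)$ and $|f|\leqslant N$ a.e. Suppose that \eqref{AC} holds, in the sense that for a.e.\ $t$ the function $u(t)$ solves \eqref{ell} with right-hand side $f(t)-\Gamma\partial_tu(t)$. Then for every $\tau\in(0,T)$ there is $\delta=\delta(P,\Psi,\Gamma,N,\tau)>0$ such that
\[
d(u(t))\geqslant\delta\quad\text{a.e.\ in }\Omega,\qquad\forall\,t\in[\tau,T].
\]
\end{theorem}

\begin{proof}
The substitution of Section~\ref{S:tools} reduces the problem to $\Gamma=I$. Set
\[
h(t)=(1-t/\tau)_+\diam P,\qquad k=1+N+\frac{\diam P}{\tau},\qquad w=\dist(u,K_k).
\]
We test the equation with $T_{h(t)}(u)$, where $K=K_k$ in \eqref{Th}. By the chain rule, Lemma~\ref{L:Markov} and \eqref{inv}, for a.e.\ $t$ we have
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\int_\Omega(w-h)_+^2\sd x
&=\int_\Omega T_h(u)\cdot\partial_tu\sd x-h'\int_\Omega(w-h)_+\sd x\\
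&\leqslant(N-k+|h'|)\int_\Omega(w-h)_+\sd x\leqslant0 .
\end{align*}
Since $w\leqslant\diam P=h(0)$, the integral vanishes at $t=0$, and hence for all $t$. Thus $u(t)\in K_k$ a.e.\ for every $t\geqslant\tau$.
\end{proof}

\end{document}
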